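\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{dem}{\par\medskip{\it Proof} :}{\hfill\rule{1ex}{1ex}\par\medskip}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\res}{res}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
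\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Admissible restrictions and multiplicities]{Admissible restrictions over a $p$-adic field and multiplicities in the metaplectic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E50, 22E35, 11F27}
\keywords{Admissible restriction, wave front set, Weil representation, momentum map, symplectic reduction, anisotropic tori}

\begin{abstract}
We consider a smooth representation of finite length of a reductive group over a finite extension of $\Qp$, or of a finite cover of such a group. First we show that its restriction to a closed subgroup is admissible if and only if the momentum map of the subgroup has no zero on the wave front set except the origin. Maktouf and Torasso proved this for the metaplectic representation, an anisotropic torus and $p\neq2$.

Then we turn to multiplicities in the metaplectic representation. For every admissible torus and every $p$, the multiplicity of a character lying far enough from finitely many walls is a sum of volumes of reduced spaces, indexed by the elements of the finite stabilizers. For a non-commutative compact group we obtain a volume formula over the cones on which the action is free.

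Finally, for $p\neq2$, we make the range of validity explicit. In particular, for every tamely ramified admissible subtorus of a maximal irreducible torus, the multiplicity of each character of positive depth is the volume of the reduced space.
\end{abstract}

\maketitle

\section*{Introduction}

According to the orbit method, the restriction of a representation to a subgroup should be governed by a momentum map. Multiplicities should be finite when this map is proper, and they should then be computed on its reduced spaces. This article proves statements of both kinds over a $p$-adic field.

Let $k$ be a finite extension of $\Qp$ and $\psi$ a non-trivial character of $k$. Let $(W,\beta)$ be a non-zero symplectic space over $k$ and $\pi$ the Weil representation of the metaplectic group $Mp(W)$. A compact subgroup $K$ of $Sp(W)$, with Lie algebra $\fk$, has a momentum map $\phi:W\to\fk^*$, given by the quadratic forms $-\frac12\beta(Xw,w)$, $X\in\fk$. It is called admissible if the irreducible representations $\sigma$ of its inverse image $\tilde K$ in $Mp(W)$ have finite multiplicities $m(\sigma)$ in $\pi$.

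Our starting point is the work of Maktouf and Torasso \cite{MT}, in which $p\neq2$ and $K$ is an anisotropic torus $S$. Their first main result \cite[Theorem 3.1]{MT} is that $S$ is admissible if and only if $\phi^{-1}(0)=\{0\}$, if and only if $\phi$ is proper. Their second one \cite[Theorems 5.1 and 5.2]{MT} concerns the subtori of two families of maximal tori acting irreducibly on $W$. For these, the multiplicity of a non-trivial character is the volume of $S\backslash\phi^{-1}(g)$, where $g$ is a linear form attached to the character. They propose two further cases: the subtori of tamely ramified maximal irreducible tori, with a condition on the residual degree, and the subtori of a power of a one-dimensional torus.

Theorem \ref{thA} removes from the admissibility criterion the restrictions on the group, the representation, the subgroup and $p$. Let $\Pi$ be a non-zero smooth representation of finite length of a connected reductive group over $k$, or of a finite cover. Let $\WF(\Pi)\subset\fg^*$ be its wave front set. For any closed subgroup $H$, with Lie algebra $\fh$, we prove the equivalence of

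\smallskip
(i) $\Pi_{|H}$ is admissible,

(ii) $\WF(\Pi)\cap\fh^\perp=\{0\}$,

(iii) the projection $\WF(\Pi)\to\fh^*$ is proper,

(iv) this projection maps $\WF(\Pi)\sm\{0\}$ properly onto its image.
\smallskip

\noindent For $\Pi=\pi$, it follows that the criterion of \cite{MT} holds for all compact subgroups of $Sp(W)$ and all $p$ (Theorem \ref{thW}).

Let us recall what is known elsewhere. For a real reductive group and a compact subgroup, the corresponding criterion is due to Kobayashi \cite{Ko1,Ko2}. Wave front sets of representations were introduced by Howe \cite{Ho3}, and studied in the $p$-adic case by Heifetz \cite{He} and Przebinda \cite{Pr}. Condition (ii) is the usual condition for restricting a distribution to a submanifold, so that the implication (ii)$\Rightarrow$(i) is to be expected from their work. The main point is the converse. The difficulty there is that the coefficients of the local character expansion have both signs, while $\fh^\perp$ may meet only the boundary of the leading orbits. As for multiplicities, those of a real torus are Riemann--Roch numbers of reduced orbifolds, by the theorems of Meinrenken \cite{Me} and Vergne \cite{Ve}. In the $p$-adic case, the restriction of $\pi$ to the maximal compact subgroups is described in \cite{MT0} for $p\neq2$. Takahashi \cite{Ta} has recently treated these subgroups and the Iwahori subgroup for all $p$.

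We now describe our results on multiplicities. Let $S$ be any admissible torus. We call walls the annihilators in $\fs^*$ of the non-zero Lie algebras of stabilizers of vectors. Let $\Sigma$ be the union of the finite stabilizers, which is a finite set. Theorem \ref{thT} says that, as soon as the linear form $g$ attached to a character $\chi$ is outside a tube of fixed radius around the walls,
\begin{equation}\label{eqI}
m(\chi)=\sum_{s\in\Sigma}\frac{\gamma(s)}{\chi(s)}\,
\vol\big(S\backslash(W^s\cap\phi^{-1}(g))\big).
\end{equation}
Here $W^s$ is the fixed space of $s$, and $\gamma(s)$ is the value at $s$ of the character of the Weil representation of $(s-1)W$. This is a $p$-adic counterpart of the Riemann--Roch formula for orbifolds. The term $s=1$ is the volume considered in \cite{MT}. The other terms cannot be omitted: in paragraph \ref{5.4} we give an example where the volume is $p^{2j}$ and the multiplicity is $p^{2j}\pm1$, for every $j\geq1$.

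For an admissible compact group $K$ which need not be commutative, Theorem \ref{thK} gives
\[
m(\sigma)=\frac{\dim\sigma}{\vol(K\cdot g)}\,\vol\big(K_g\backslash\phi^{-1}(g)\big)
\]
when $g$ is large and stays in a closed cone over which $K$ acts freely.

In Section \ref{5} we suppose $p\neq2$ and address the two cases proposed in \cite{MT}. Theorem \ref{thI} gives all multiplicities for a tamely ramified admissible subtorus of a maximal irreducible torus, with no condition on the residual degree. It also covers the wildly ramified ones above an explicit conductor. Theorem \ref{thE} proves \eqref{eqI} for every character in general position, when $p$ is not too small with respect to $S$.

The proof of Theorem \ref{thA} rests on the local character expansion. The other results come from a trace computation in the lattice model of $\pi$. We do not use the results of \cite{MT}, nor the decomposition of $\pi$ under maximal tori. We do not treat the analogue of \eqref{eqI} for a non-commutative group acting with non-trivial finite stabilizers.

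\section{Generalities}\label{1}

\subsection{}\label{1.1}
Until Section \ref{5}, the prime $p$ is arbitrary. Since a closed subgroup of a Lie group over $k$ is in general a Lie group over $\Qp$ only, we regard all vector spaces, manifolds and Lie algebras as being over $\Qp$.

Write $\psi=\psi_0\circ\lambda$, where $\psi_0$ is a character of $\Qp$ and $\lambda:k\to\Qp$ is linear. For a finite dimensional space $V$, we put $e(f,X)=\psi_0(\langle f,X\rangle)$, $f\in V^*$, $X\in V$. If $V$ is a space over $k$, composition with $\lambda$ identifies its dual over $k$ with $V^*$, and $e(f,X)$ becomes $\psi(\langle f,X\rangle)$.

A lattice is a compact open subgroup of $V$. The annihilator for $e$ of a subgroup $L$ is denoted by $L^\perp$. Haar measures on $V$ and $V^*$ are always dual to each other, so that $\vol(L)\vol(L^\perp)=1$ for every lattice. A symplectic space carries its self-dual measure, and a symplectic manifold carries the measure given by the self-dual measures of its tangent spaces. This is the normalization of \cite[paragraph 5.12]{MT}.

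We fix an ultrametric norm on each space. A cone is a subset stable under multiplication by $p^2$ and $p^{-2}$.

\begin{lem}\label{lemprop}
Let $C\subset V$ be a closed cone and $\varphi:V\to V'$ a homogeneous polynomial map of degree $a>0$. The three following properties are equivalent: $\varphi$ has no zero on $C\sm\{0\}$; $\varphi_{|C}$ is proper; $\varphi$ maps $C\sm\{0\}$ properly onto its image.
\end{lem}
\begin{dem}
If the first property holds, then by homogeneity and compactness $\|\varphi(z)\|/\|z\|^a$ lies between two positive constants on $C\sm\{0\}$. This gives the two others. If $\varphi(z)=0$ with $z\in C\sm\{0\}$, the fiber of $0$ contains the unbounded sequence $(p^{-2n}z)$.
\end{dem}

\subsection{}\label{1.2}
Let $H$ be a $p$-adic Lie group. We say that a lattice $L\subset\fh$ is good if $[L,L]\subset p^2L$ and $\exp$ is an isomorphism from $L$, with the Campbell--Hausdorff law, onto an open subgroup of $H$. For any lattice $L$, the lattice $p^aL$ is good when $a$ is large. If $L$ is good, one has for $n\geq0$
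\begin{gather}
\log(\exp X\exp Y)-X-Y\in p^{2n}L,\quad X,Y\in p^nL,\label{eqCH}\\
\exp(X+p^nL)=\exp(X)\exp(p^nL),\quad X\in L,\label{eqcos}
\end{gather}
and $\exp(p^nL)$ is a normal subgroup of $\exp L$; see \cite[Chapters 4 and 9]{DDMS}. In particular $\exp$ carries a Haar measure of $L$ to a Haar measure of $\exp L$. We always match the Haar measures of $\fh$ and $H$ in this way.

A smooth representation of $H$ is admissible if every compact open subgroup has a finite dimensional space of invariants. For $H$ compact, this means that all multiplicities are finite.

\subsection{}\label{1.3}
We shall use Kirillov theory in the following form. If $L$ is a good lattice and $\tau$ an irreducible representation of $\exp L$, the function $\tr\tau(\exp X)$ on $pL$ is a multiple of the sum of the characters of $pL$ lying in one orbit of $\exp L$. This is due to Howe \cite{Ho2}; see \cite{JZ} and \cite[Section 2]{BS}, which include $p=2$.

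Let $H$ be compact, $L$ a good $H$-stable lattice and $\fu=pL$. The restriction to $\exp L$ of an irreducible representation $\sigma$ of $H$ is a sum of conjugates of one irreducible representation. Hence there is a unique set of the form $\Omega_\sigma=H\cdot g+\fu^\perp\subset\fh^*$ such that
\begin{equation}\label{eqKir}
\tr\sigma(\exp X)=\frac{\dim\sigma}{\vol\Omega_\sigma}\int_{\Omega_\sigma}e(f,X)\dd f,\quad X\in\fu.
\end{equation}
For a character $\chi$, $\Omega_\chi$ is just the set of $g$ such that $\chi(\exp X)=e(g,X)$ on $\fu$.

\subsection{}\label{1.4}
Let $\Hc$ be the space of smooth vectors of the Heisenberg representation attached to $\psi$. It carries operators $\rho(w)$, $w\in W$, and the smooth representation $\pi$ of $Mp(W)$, with
\[
\rho(v)\rho(w)=\psi(\tfrac12\beta(w,v))\rho(v+w),\qquad
\pi(x)\rho(w)\pi(x)^{-1}=\rho(xw).
\]
The sign in the first formula is adapted to the sign of $\phi$; the other convention amounts to replacing $\psi$ by $\overline\psi$. The kernel of $Mp(W)\to Sp(W)$ is $\{1,\epsilon\}$. A representation is genuine if $\epsilon$ acts by $-1$, as it does in $\pi$. We often use the same letter for an element of $Mp(W)$ and its image in $Sp(W)$.

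Elements of $Mp(W)$ commute if their images do. If $W=W'\oplus W''$ is an orthogonal sum, there is a natural morphism $Mp(W')\times Mp(W'')\to Mp(W)$, which pulls $\pi$ back to the tensor product $\pi'\otimes\pi''$ of the Weil representations. For all this, see \cite[Chapitre 2]{MVW}.

On the open set where $\det(x-1)\neq0$, the character of $\pi$ is a locally constant function. Its value is $|\det(x-1)|^{-1/2}$ times an explicit eighth root of unity \cite{Ho1,Ma,Th}. Let $s\in Mp(W)$ have semisimple image. Then $W$ is the orthogonal sum of $W^s=\ker(s-1)$ and $W_s=(s-1)W$, and $s$ belongs to $Mp(W_s)$. We denote by $\gamma(s)$ the value at $s$ of the character of the Weil representation of $Mp(W_s)$. Thus $\gamma(1)=1$ and $\gamma(\epsilon s)=-\gamma(s)$.

\section{Momentum map and admissibility of closed subgroups}\label{2}

\subsection{}\label{2.1}
In this section, $G$ is a topological central extension, by a finite cyclic group (possibly trivial), of the group of $k$-points of a connected reductive group. We fix a non-zero smooth representation $\Pi$ of $G$ of finite length. It is admissible.

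There are finitely many nilpotent $G$-orbits $O$ in $\fg^*$. Each of them is a cone, and its boundary consists of orbits of smaller dimension. Let $d(O)$ be the dimension of $O$ over $\Qp$. By \cite{RR}, the symplectic measure $\mu_O$ of $O$ is a positive Radon measure on $\fg^*$. Its support is $\overline O$, and
\[
\mu_O(p^{-2}\Lambda)=p^{d(O)}\mu_O(\Lambda)
\]
for every Borel set $\Lambda$.

We recall the local character expansion of Howe and Harish-Chandra \cite{HC}, extended to covers by Li \cite[Section 4]{Li}. There are unique complex numbers $c_O$ such that the measure $\nu=\sum_Oc_O\mu_O$ satisfies
\begin{equation}\label{eqLCE}
\tr\int_\fg F(X)\Pi(\exp X)\dd X=\int_{\fg^*}\Big(\int_\fg F(X)e(f,X)\dd X\Big)\dd\nu(f)
\end{equation}
for all locally constant $F$ supported in a small enough good lattice $L$.

\begin{defi}
The wave front set $\WF(\Pi)$ is the union of the closures of the orbits $O$ such that $c_O\neq0$.
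\end{defi}

Let $H$ be a closed subgroup of $G$. The restriction map $\res:\fg^*\to\fh^*$ is the momentum map of $H$ on each coadjoint orbit of $G$. The aim of this section is the following result.

\begin{theo}\label{thA}
The following conditions are equivalent :

(i) the restriction of $\Pi$ to $H$ is admissible,

(ii) $\WF(\Pi)\cap\fh^\perp=\{0\}$,

(iii) $\res:\WF(\Pi)\to\fh^*$ is proper,

(iv) $\res$ maps $\WF(\Pi)\sm\{0\}$ properly onto its image.
\end{theo}

\subsection{}\label{2.2}
Let $N\subset L$ be a lattice and $f\in\fg^*$. Suppose that $\exp N$ is a group and that $\exp X\mapsto e(f,X)$ is a character of this group. Taking $F=\vol(N)^{-1}1_N\,\overline{e(f,\cdot)}$ in \eqref{eqLCE}, we see that the multiplicity of this character in $\Pi$ is
\begin{equation}\label{eqmult}
\nu(f+N^\perp).
\end{equation}

The next lemma is a weak form of a theorem of M\oe glin and Waldspurger \cite{MW} (see \cite{Pa} for covers). We include the part of their argument which we need.

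\begin{lem}\label{lempos}
Suppose that $c_O\neq0$ and that $O$ is not in the closure of another orbit $O'$ with $c_{O'}\neq0$. Then $c_O>0$.
\end{lem}
\begin{dem}
Choose $f\in O\cap L^\perp$. By \eqref{eqCH}, $\exp X\mapsto e(p^{-2n}f,X)$ is a character of $\exp(p^nL)$. By \eqref{eqmult}, $\nu(p^{-2n}(f+p^nL^\perp))\geq0$. For $n$ large, $f+p^nL^\perp$ meets no other orbit with a non-zero coefficient. The inequality then reads $c_Op^{nd(O)}\mu_O(f+p^nL^\perp)\geq0$, and the last factor is positive.
\end{dem}

\subsection{}\label{2.3}
We now prove Theorem \ref{thA}. Conditions (ii), (iii) and (iv) are equivalent by Lemma \ref{lemprop}.

Replacing $L$ by some $p^aL$, we may suppose that $\fu=L\cap\fh$ is a good lattice for $H$. For $m,n\geq0$, put
\[
U_m=\exp(p^{2m}\fu),\quad G_n=\exp(p^{2n}L),\quad
\Lambda=\res^{-1}(\fu^\perp),\quad\Lambda_n=\Lambda\cap p^{-2n}L^\perp.
\]
By \eqref{eqcos}, the group $U_mG_{m+n}$ is the exponential of the lattice $p^{2m}(\fu+p^{2n}L)$, whose annihilator is $p^{-2m}\Lambda_n$. Thus \eqref{eqmult} gives
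\begin{equation}\label{eqdim}
\dim\Pi^{U_mG_{m+n}}=\sum_Oc_O\,p^{md(O)}\mu_O(\Lambda_n).
\end{equation}
The space $\Pi^{U_m}$ is the increasing union over $n$ of these spaces, and the $U_m$ form a basis of neighbourhoods of $1$ in $H$. Therefore (i) holds if and only if, for each $m$,
\begin{equation}\label{eqstat}
\sum_Oc_O\,p^{md(O)}\mu_O(\Lambda_{n+1}\sm\Lambda_n)=0\quad\mbox{for all large }n.
\end{equation}

If (iii) holds, the set $\WF(\Pi)\cap\Lambda$ is compact. It is contained in some $\Lambda_n$, and \eqref{eqstat} follows.

Conversely, assume (i). For $n$ large, \eqref{eqstat} holds simultaneously for $m=0,\ldots,\dim\fg$. The Vandermonde matrix $(p^{md})_{0\leq m,d\leq\dim\fg}$ is invertible. Hence, for all large $n$ and every $d$,
\begin{equation}\label{eqhom}
\sum_{d(O)=d}c_O\,\mu_O(\Lambda_{n+1}\sm\Lambda_n)=0.
\end{equation}
Let $\mathcal N$ be the set of orbits such that $c_O\neq0$ and $\overline O\cap\fh^\perp\neq\{0\}$. Suppose that $\mathcal N$ is not empty, and take for $d$ the largest dimension of its elements.

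If $c_O\neq0$ and $O\notin\mathcal N$, then $\overline O\cap\Lambda$ is compact by Lemma \ref{lemprop}. Such an orbit does not contribute to \eqref{eqhom} for $n$ large.

If $O\in\mathcal N$ has dimension $d$, it satisfies the hypothesis of Lemma \ref{lempos}. Indeed, another orbit $O'$ with $c_{O'}\neq0$ and $O\subset\overline{O'}$ would be an element of $\mathcal N$ of larger dimension. Thus $c_O>0$.

So for $n$ large all the terms of \eqref{eqhom} are non-negative, and they all vanish. Fix $O\in\mathcal N$ of dimension $d$. We obtain $\mu_O(\Lambda\sm\Lambda_n)=0$ for $n$ large. But let $f$ be a non-zero element of $\overline O\cap\fh^\perp$. For $j$ large, the open set $\Lambda\sm\Lambda_n$ contains $p^{-2j}f$, which is in the support of $\mu_O$. This contradiction proves (ii), and the theorem.

\begin{rem}
When these conditions hold, \eqref{eqdim} shows that $\dim\Pi^{U_m}$ is the polynomial $\sum_Oc_O\mu_O(\Lambda)p^{md(O)}$ in $p^m$.
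\end{rem}

\begin{co}
Let $\Pi_1$, $\Pi_2$ be non-zero smooth representations of finite length of the group $G$ of $k$-points of a connected reductive group. Then $\Pi_1\otimes\Pi_2$ is an admissible representation of $G$ if and only if $\WF(\Pi_1)\cap-\WF(\Pi_2)=\{0\}$.
\end{co}
\begin{dem}
The wave front set of the outer tensor product is $\WF(\Pi_1)\times\WF(\Pi_2)$. Apply the theorem to the diagonal of $G\times G$.
\end{dem}

\section{Restriction of the Weil representation to compact subgroups}\label{3}

\subsection{}\label{3.1}
We use a variant of the lattice model \cite[Chapitre 2]{MVW}. We call a lattice $A\subset W$ isotropic if $\psi(\frac12\beta(a,a'))=1$ for all $a,a'\in A$. We then put
\[
B=\{w\in W\mid\psi(\beta(w,a))=1,\ a\in A\}\supset A .
\]
The restriction of $\rho$ to $A$ is a representation. For a coset $y=w+B$, the space $\Hc_y=\rho(w)\Hc^A$ is its eigenspace for the character $a\mapsto\psi(\beta(w,a))$. Hence $\Hc=\bigoplus_{y\in W/B}\Hc_y$.

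As $\rho$ is irreducible, $\Hc^A$ is irreducible under $\rho(B)$. The commutator pairing $\psi\circ\beta$ is non-degenerate on $B/A$. It follows that $\rho(b)$ has trace zero on $\Hc^A$ for $b\in B\sm A$, and that
\[
\dim\Hc^A=[B:A]^{1/2}=\vol B.
\]

Let $x\in Mp(W)$ stabilize $A$. Then $\pi(x)\Hc_y=\Hc_{xy}$. We let $\theta_y(x)$ be the trace of $\pi(x)$ on $\Hc_y$ if $xy=y$, and $0$ otherwise. For a finite union $Y$ of cosets of $B$, we put $\Hc_Y=\bigoplus_{y\subset Y}\Hc_y$ and $\theta_Y=\sum_{y\subset Y}\theta_y$. If $xY=Y$, then $\theta_Y(x)$ is the trace of $\pi(x)$ on $\Hc_Y$. Finally, we write $Y_n=p^{-n}B$ and $\theta_n=\theta_{Y_n}$, $n\geq0$.

\begin{lem}\label{lemtr}
Let $x\in Mp(W)$ stabilize $A$ and act on $\Hc^A$ by a scalar $\kappa$. Suppose that $x$ acts on $W$ as $1+X+XQX$, where $X\in\mathfrak{sp}(W)$ and $Q\in\End(W)$ satisfy
\[
XB\subset2A,\qquad(Q-\tfrac12)A\subset A,\qquad(1+XQ)A=A.
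\]
Then, for every $y\in W/B$,
\[
\theta_y(x)=\kappa\int_y\psi(-\tfrac12\beta(Xw,w))\dd w.
\]
\end{lem}
\begin{dem}
Fix $w\in y$. We have
\[
\rho(w)^{-1}\pi(x)\rho(w)=\psi(-\tfrac12\beta(xw,w))\,\rho(xw-w)\pi(x).
\]
If $xy=y$, taking the trace on $\Hc^A$ gives
\[
\theta_y(x)=\kappa\vol(B)\,\psi(-\tfrac12\beta(xw,w))\,1_A(xw-w).
\]
If $xy\neq y$, both sides of this equality are zero.

Since $x-1=(1+XQ)X$, the conditions $xw-w\in A$ and $Xw\in A$ are equivalent. Moreover
\[
\beta(xw,w)=\beta(Xw,w)-\beta((Q-\tfrac12)Xw,Xw).
\]
As $A$ is isotropic, we get
\[
\theta_y(x)=\kappa\vol(B)\,\psi(-\tfrac12\beta(Xw,w))\,1_A(Xw).
\]
On the other hand, for $b\in B$, the inclusion $XB\subset2A$ gives
\[
\psi(-\tfrac12\beta(X(w+b),w+b))=\psi(-\tfrac12\beta(Xw,w))\,\psi(-\beta(Xw,b)).
\]
The integral of the last factor over $B$ is $\vol(B)1_A(Xw)$.
\end{dem}

The lemma applies to $x=\exp X$, with $\kappa=1$ and $Q=\sum_{j\geq0}X^j/(j+2)!$, for all $X$ in a neighbourhood of $0$ in $\mathfrak{sp}(W)$. This neighbourhood does not depend on $y$.

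\subsection{}\label{3.2}
Let $K$ be a compact subgroup of $Sp(W)$. Its momentum map $\phi:W\to\fk^*$ is defined by
\[
e(\phi(w),X)=\psi(-\tfrac12\beta(Xw,w)),\quad w\in W,\ X\in\fk.
\]
We choose a $K$-stable isotropic lattice $A$. Then $\Hc$ is an orthogonal sum of finite dimensional $\tilde K$-modules, indexed by the orbits of $K$ in $W/B$. In particular, multiplicities are the same in $\Hc$ and in its Hilbert completion.

We also fix a lattice $\fu\subset\fk$ as in paragraph \ref{1.3}, for the group $\tilde K$. We take it so small that $U=\exp\fu$ maps injectively into $K$, that $\fu B\subset2A$, and that Lemma \ref{lemtr} applies to the elements of $U$. Thus
\begin{equation}\label{eqtr}
\theta_Y(\exp X)=\int_Ye(\phi(w),X)\dd w,\quad X\in\fu,
\end{equation}
for every finite union $Y$ of cosets of $B$.

\begin{theo}\label{thW}
For any compact subgroup $K$ of $Sp(W)$, the following conditions are equivalent :

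(i) $K$ is admissible,

(ii) $\phi^{-1}(0)=\{0\}$,

(iii) $\phi$ is proper,

(iv) $\phi$ maps $W\sm\{0\}$ properly onto its image,

(v) $\Hc^U$ is finite dimensional.

\noindent In all cases, $\dim\Hc^U=\vol\phi^{-1}(\fu^\perp)$.
\end{theo}
\begin{dem}
Averaging \eqref{eqtr} over $\fu$, we get
\[
\dim\Hc_{Y_n}^U=\vol(Y_n\cap\phi^{-1}(\fu^\perp)),
\]
whence the last assertion. Applied to the lattices $p^a\fu$, it shows that (iii) implies (i). Clearly (i) implies (v). If (v) holds, the above sequence of integers is stationary. For $n$ large, the open set $\phi^{-1}(\fu^\perp)\sm Y_n$ then has measure zero, so it is empty. Thus the cone $\phi^{-1}(0)$ is bounded, which is (ii). We conclude by Lemma \ref{lemprop}.
\end{dem}

\begin{rem}
For $K$ open, \eqref{eqtr} says that the measure $\nu$ attached to $\pi$ is the image of $\mathrm{d}w$ under the momentum map of $Sp(W)$. So $\WF(\pi)$ is the image of this map, and the equivalence of (i) to (iv) is also the case $\Pi=\pi$ of Theorem \ref{thA}.
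\end{rem}

\section{Multiplicities and volumes of reduced spaces}\label{4}

\subsection{}\label{4.1}
In this paragraph, $K$ is a compact Lie group acting linearly on $W$ and preserving $\beta$, with a proper momentum map $\phi$. The action need not be faithful.

Let $g\in\fk^*$ be such that all points of $\phi^{-1}(g)$ have finite stabilizers. Let $K_g$ be the stabilizer of $g$, and $w\in\phi^{-1}(g)$. The map $X\mapsto Xw$ is injective on $\fk$, and $\mathrm{d}\phi_w$ is its transpose up to sign. Hence $\phi^{-1}(g)$ is a compact manifold, whose tangent space at $w$ is the orthogonal of $\fk w$. Moreover
\begin{equation}\label{eqKKS}
\lambda(\beta(Xw,X'w))=-\langle g,[X,X']\rangle,\quad X,X'\in\fk.
\end{equation}
So $\fk_gw$ is the radical of $\fk w$ and of its orthogonal, and $T_w\phi^{-1}(g)/\fk_gw$ is a symplectic space. Its self-dual measure and a Haar measure on $\fk_g$ define a measure on $\phi^{-1}(g)$.

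\begin{defi}
The reduced space at $g$ is $M_g=K_g\backslash\phi^{-1}(g)$. Its volume is the total mass of the above measure divided by $\vol K_g$.
\end{defi}

If the stabilizers are trivial, this is the volume of the symplectic manifold $M_g$. In general it is the orbifold volume, in which an orbit is weighted by the inverse of the order of its stabilizer. It is zero if the fiber is empty. We denote by $\vol(K\cdot g)$ the symplectic volume of the coadjoint orbit, which is $1$ if $K$ is commutative.

The following lemma is the $p$-adic form of a classical computation, see \cite{DH}.

\begin{lem}\label{lemDH}
When the lattice $\Lambda\subset\fk^*$ shrinks to $0$, the ratio $\vol\phi^{-1}(g+\Lambda)/\vol\Lambda$ tends to
\[
D(g)=\frac{\vol K\cdot\vol M_g}{\vol(K\cdot g)}.
\]
\end{lem}
\begin{dem}
The map $\phi$ is proper, and it is a submersion along $\phi^{-1}(g)$. So the limit exists, and it is the mass of $\phi^{-1}(g)$ for the quotient of $\mathrm{d}w$ by the measure of $\fk^*$.

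Write $\fk=\fm\oplus\fk_g$. We give $\fm$ the self-dual measure of the form \eqref{eqKKS}, and $\fk$ the product of this measure by that of $\fk_g$. Then $\vol K=\vol(K\cdot g)\vol K_g$. For $w\in\phi^{-1}(g)$, there is an orthogonal decomposition into three symplectic subspaces
\[
W=\fm w\oplus(\fk_gw\oplus V')\oplus V,
\]
where $V'$ is isotropic and in duality with $\fk_gw$. The measure $\mathrm{d}w$ is the product of the self-dual measures of $\fm w$ and $V$, of the measure of $\fk_g$, and of the dual measure on $V'$. The kernel of $\mathrm{d}\phi_w$ is $\fk_gw\oplus V$. This map sends $\fm w$ onto $\fm^*$ and $V'$ onto $\fk_g^*$, preserving the measures. Hence the quotient measure on the fiber is the one which defines $\vol M_g$, and its mass is $\vol K_g\cdot\vol M_g$.
\end{dem}

We need to know when this limit is reached. Let $A$ and $B$ be as in paragraph \ref{3.1}.

\begin{lem}\label{lemcst}
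Let $\mathfrak v\subset\fk$ be a lattice with $\mathfrak vB\subset2A$, and $g\in\fk^*$. Suppose that $Xw\notin A$ for all $X\in\mathfrak v\sm p\mathfrak v$ and all $w\in\phi^{-1}(g+\mathfrak v^\perp)$. Then the points of $\phi^{-1}(g)$ have finite stabilizers and
\[
\vol(\mathfrak v)\vol\phi^{-1}(g+\mathfrak v^\perp)=D(g).
\]
\end{lem}
\begin{dem}
The hypothesis implies that $X\mapsto Xw$ is injective, which gives the first assertion. Let $y$ be a coset of $B$ which meets $\phi^{-1}(g+\mathfrak v^\perp)$. As $\mathfrak vB\subset A$, the hypothesis holds for every $w\in y$. Let $X\in\fk\sm\mathfrak v$, and let $j\geq1$ be such that $p^jX\in\mathfrak v\sm p\mathfrak v$. For $w\in y$ and $b\in B$, we have
\[
e(\phi(w+p^jb),X)=e(\phi(w),X)\,\psi(-\beta(p^jXw,b)).
\]
The last factor is a non-trivial character of $B$. Averaging over $b$, we get $\int_ye(\phi(w),X)\dd w=0$.

Thus the image under $\phi$ of the measure $1_y\dd w$ has a Fourier transform supported in $\mathfrak v$, so it is invariant under translation by $\mathfrak v^\perp$. Summing over $y$, we see that the image of $\mathrm{d}w$ has a constant density on $g+\mathfrak v^\perp$. This density is $D(g)$ by Lemma \ref{lemDH}.
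\end{dem}

\subsection{}\label{4.2}
We return to the notations of paragraph \ref{3.2}.

\begin{theo}\label{thK}
Let $K$ be an admissible compact subgroup of $Sp(W)$. Let $C\subset\fk^*$ be a closed cone such that every non-zero vector of $\phi^{-1}(C)$ has trivial stabilizer in $K$. There is $R>0$ with the following property. For every genuine irreducible representation $\sigma$ of $\tilde K$ and every $g\in\Omega_\sigma\cap C$ with $\|g\|\geq R$,
\[
m(\sigma)=\frac{\dim\sigma}{\vol(K\cdot g)}\,\vol M_g.
\]
\end{theo}
\begin{dem}
We claim that, for $g\in C$ large enough,
\begin{equation}\label{eqclaim}
w\in\phi^{-1}(g+\fu^\perp),\ x\in K,\ xw-w\in B\quad\Longrightarrow\quad x\in\exp(p\fu).
\end{equation}
Otherwise there are counterexamples $(g_n,w_n,x_n)$ with $\|g_n\|\to\infty$, hence $\|w_n\|\to\infty$. After passing to a subsequence, $x_n$ tends to some $x\neq1$, and there are integers $a_n\to+\infty$ such that $p^{a_n}w_n$ tends to some $w\neq0$. Then $xw=w$ and $\phi(w)=\lim p^{2a_n}g_n\in C$, contrary to the hypothesis.

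Let $g\in\Omega_\sigma$ satisfy \eqref{eqclaim}. By conjugation, the conclusion of \eqref{eqclaim} holds for all $w\in\phi^{-1}(\Omega_\sigma)$. For any $K$-stable finite union $Y$ of cosets of $B$, formulas \eqref{eqKir} and \eqref{eqtr} give
\begin{equation}\label{eqHomU}
\dim\Hom_U(\sigma,\Hc_Y)=\dim\sigma\,\frac{\vol\fu^\perp}{\vol\Omega_\sigma}\,\vol(Y\cap\phi^{-1}(\Omega_\sigma)).
\end{equation}
This is zero if $Y$ does not meet $\phi^{-1}(\Omega_\sigma)$. So $m(\sigma)$ is the multiplicity of $\sigma$ in $\Hc_Y$ for the compact set $Y=\phi^{-1}(\Omega_\sigma)+B$. For this $Y$, the right side of \eqref{eqHomU} is $\dim\sigma\cdot\vol\phi^{-1}(g+\fu^\perp)$, because $K$ permutes transitively the cosets of $\fu^\perp$ in $\Omega_\sigma$.

By \eqref{eqclaim}, an element of $\tilde K$ outside $\{1,\epsilon\}U$ fixes no coset contained in $Y$, so $\theta_Y$ vanishes at it. The function $\theta_Y\overline{\tr\sigma}$ descends to $K$, and we obtain
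\[
m(\sigma)=\frac1{\vol K}\int_U\theta_Y\,\overline{\tr\sigma}
=\frac{\dim\sigma}{\vol K}\,\vol(\fu)\vol\phi^{-1}(g+\fu^\perp).
\]
Finally, if $X\in\fu$ and $Xw\in A$, then $(\exp X)w-w\in A$, as in the proof of Lemma \ref{lemtr}. So \eqref{eqclaim} shows that Lemma \ref{lemcst} applies with $\mathfrak v=\fu$. Hence $m(\sigma)=\dim\sigma\cdot D(g)/\vol K$.
\end{dem}

\begin{co}
If $K$ is admissible and acts freely on $W\sm\{0\}$, the formula of Theorem \ref{thK} holds for all but finitely many genuine $\sigma$, with any $g\in\Omega_\sigma$.
\end{co}
\begin{dem}
Take $C=\fk^*$. By \eqref{eqKir}, the representations $\sigma$ such that $\Omega_\sigma$ meets a given ball are trivial on a fixed open subgroup.
\end{dem}

If $K$ is torsion free, the hypothesis of the theorem only says that the non-zero elements of $C$ are regular values of $\phi$.

\subsection{}\label{4.3}
From now on, the group $K$ is commutative and admissible, and we denote it by $S$. For instance, $S$ may be any admissible anisotropic torus.

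An irreducible $S$-submodule of $W$ over $k$ is isotropic or symplectic. In the first case it would be contained in $\phi^{-1}(0)$. By Theorem \ref{thW}, $W$ is therefore an orthogonal sum of irreducible submodules, and on each of them $S$ generates a field. So we may fix an orthogonal decomposition
\[
W=W_1\oplus\cdots\oplus W_r
\]
and fields $k\subset E_i\subset\End_k(W_i)$ with the following properties. The field $E_i$ is stable under the adjunction $z\mapsto\bar z$ with respect to $\beta$, the space $W_i$ is a line over $E_i$, and $S$ is contained in
\[
T=\{t\in E\mid t\bar t=1\},\qquad E=E_1\times\cdots\times E_r.
\]
The group $T$ is an elliptic maximal torus of $Sp(W)$, and it is a maximal irreducible torus when $r=1$. In what follows, any such data will do: the $W_i$ need not be irreducible under $S$.

For $I\subset\{1,\ldots,r\}$, put $W_I=\bigoplus_{i\in I}W_i$ and
\[
Z_I=\{s\in S\mid s_i=1,\ i\in I\},\qquad\fz_I=\{X\in\fs\mid X_i=0,\ i\in I\}.
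\]
The $Z_I$ are the stabilizers of the vectors of $W$, the $\fz_I$ are their Lie algebras, and $\phi(W_I)\subset\fz_I^\perp$.

\begin{defi}
The walls are the subspaces $\fz_I^\perp$ of $\fs^*$ with $\fz_I\neq0$. We denote by $\Sigma$ the union of those $Z_I$ which are finite.
\end{defi}

For $s\in S$, we have $W^s=W_I$ and $s\in Z_I$, where $I=\{i\mid s_i=1\}$. Hence $\phi(W^s)$ is contained in a wall if $s\notin\Sigma$. If $g$ lies on no wall, the points of $\phi^{-1}(g)$ have finite stabilizers. Paragraph \ref{4.1}, applied to $W^s$, then defines the volume of
\[
M_g^s=S\backslash(W^s\cap\phi^{-1}(g)).
\]

We take the lattice $A$ of the form $\bigoplus A_i$, with $A_i\subset W_i$. The next lemma is a descent formula in the manner of Harish-Chandra. For the character of $\pi$ itself, such formulas were obtained by Maktouf \cite{Ma}.

\begin{lem}\label{lemdesc}
Let $s\in\tilde S$. There is a lattice $\fu_s=p^a\fu$, $a\geq0$, such that for all large $n$
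\begin{equation}\label{eqdesc}
\theta_n(s\exp X)=\gamma(s)\int_{Y_n\cap W^s}e(\phi(w),X)\dd w,\quad X\in\fu_s.
\end{equation}
\end{lem}
\begin{dem}
The lattices $A$, $B$ and $Y_n$ split along $W=W^s\oplus W_s$. We mark with $'$ and $''$ the objects attached to the two summands. Then $\Hc_{Y_n}=\Hc'_{Y'_n}\otimes\Hc''_{Y''_n}$. For $X$ small, it follows that
\[
\theta_n(s\exp X)=\theta'_n(\exp X')\,\theta''_n(s\exp X'').
\]
By Lemma \ref{lemtr}, the first factor is the integral in \eqref{eqdesc}.

Let $x\in Mp(W_s)$ be close to $s$. The cosets of $B''$ fixed by $x$ are those contained in the lattice $N=(x-1)^{-1}B''=(s-1)^{-1}B''$. Moreover $x$ and $s$ have the same action on the finite dimensional space $\Hc''_N$. So $\theta''_n(x)$ depends neither on $x$ nor on $n$, as soon as $N\subset Y''_n$. On the stabilizer of $A''$, the functions $\theta''_n$ converge as distributions to the character of $\pi''$. Their constant value near $s$ is therefore $\gamma(s)$.
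\end{dem}

\subsection{}\label{4.4}
We shrink $\fu_s$ so that the coset $s\exp\fu_s$ of $S$ contains no element of $\Sigma$, except possibly $s$. Two of these cosets are disjoint or nested. By compactness, there is a finite set $P\subset S$ such that $S$ is the disjoint union of the $s\exp\fu_s$, $s\in P$. Necessarily $\Sigma\subset P$.

If $\chi$ is a genuine character of $\tilde S$, the quotient $\gamma(s)/\chi(s)$ depends only on the image of $s$ in $S$.

\begin{pr}\label{prex}
For every genuine character $\chi$ of $\tilde S$ and every $g\in\Omega_\chi$,
\begin{equation}\label{eqex}
m(\chi)=\sum_{s\in P}\frac{\gamma(s)}{\chi(s)}\,\frac{\vol\fu_s}{\vol S}\,
\vol\big(W^s\cap\phi^{-1}(g+\fu_s^\perp)\big),
\end{equation}
the last volume being taken in $W^s$.
\end{pr}
\begin{dem}
The multiplicity of $\chi$ in $\Hc_{Y_n}$ is $\vol(S)^{-1}\int_S\theta_n\overline\chi$. By \eqref{eqdesc}, for $n$ large the integral over $s\exp\fu_s$ is
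\[
\frac{\gamma(s)}{\chi(s)}\int_{Y_n\cap W^s}\int_{\fu_s}e(\phi(w)-g,X)\dd X\dd w.
\]
The inner integral is $\vol\fu_s$ if $\phi(w)\in g+\fu_s^\perp$, and $0$ otherwise. It remains to let $n$ tend to infinity.
\end{dem}

We can now state the main result of this section.

\begin{theo}\label{thT}
Let $S$ be an admissible commutative compact subgroup of $Sp(W)$. There is $R>0$ with the following property. If $\chi$ is a genuine character of $\tilde S$, and $g\in\Omega_\chi$ is at distance at least $R$ from every wall, then
\begin{equation}\label{eqKaw}
m(\chi)=\sum_{s\in\Sigma}\frac{\gamma(s)}{\chi(s)}\,\vol M_g^s.
\end{equation}
\end{theo}
\begin{dem}
If $s\in P\sm\Sigma$, then $\phi(W^s)$ is contained in a wall. The corresponding term of \eqref{eqex} vanishes when $R$ is large.

Let $s\in\Sigma$. The set $\fu_s\sm p\fu_s$ is compact and does not contain $0$. So there is $c>0$ such that, for every $I$ with $\fz_I=0$, each $X$ in this set has a component $X_i$, $i\in I$, with $|X_i|\geq c$.

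Suppose that $X\in\fu_s\sm p\fu_s$ and $w\in W$ satisfy $Xw\in A$. Put $I=\{i\mid|X_i|<c\}$. By the choice of $c$, we have $\fz_I\neq0$. For $i\notin I$, the vector $w_i\in X_i^{-1}A_i$ is bounded independently of $X$ and $w$. As
\[
\phi(w)\in\fz_I^\perp+\sum_{i\notin I}\phi(w_i),
\]
the distance from $\phi(w)$ to a wall is bounded by a constant.

For $R$ large, the hypothesis of Lemma \ref{lemcst} is therefore satisfied by $\mathfrak v=\fu_s$ and the action of $S$ on $W^s$. By this lemma, the term of index $s$ in \eqref{eqex} equals the term of index $s$ in \eqref{eqKaw}.
\end{dem}

\begin{rem}
The walls are finitely many proper subspaces, and each coset of $\fu^\perp$ is attached to $[S:U]$ genuine characters. So, among the characters such that $\Omega_\chi$ lies in a large ball, the proportion of those covered by the theorem tends to $1$.
\end{rem}

\section{Subtori of elliptic maximal tori}\label{5}

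\subsection{}\label{5.1}
In this section $p\neq2$, and $S$ is the group of $k$-points of an admissible subtorus of $T$. We denote by $\mathbf X(S)$ its group of rational characters. The weights of $S$ in $W_i$ are given by the $k$-embeddings of $E_i$ into an algebraic closure $\bar k$. As the action on $W$ is faithful, all these weights together generate $\mathbf X(S)$.

Let $v_i$ be the normalized valuation of $E_i$, $\fp_i$ its maximal ideal, and $\fp^j=\prod_i\fp_i^j$. We put $\fs_j=\fs\cap\fp^j$ for $j\in\mathbb Z$, and $S_j=S\cap(1+\fp^j)$, $T_j=T\cap(1+\fp^j)$ for $j\geq1$. The pro-$p$ group $T_1$ has a unique lifting to $Mp(W)$, with which we identify it. For $z,z'\in E$, we write $z\sim z'$ if $z'\in z(1+\fp)$.

If $j>v_i(p)/(p-1)$ for all $i$, then
\begin{equation}\label{eqexp}
\exp:\fs_j\to S_j\mbox{ is an isomorphism, and }\exp X-1\sim X.
\end{equation}
Indeed, this is classical for $\exp:\fp^j\to1+\fp^j$. Moreover, for $X\in\fp^j$, a rational character $\alpha$ of the torus $E^\times$ takes the value $\exp(\mathrm{d}\alpha(X))$ at $\exp X$, and this value is $1$ if and only if $\mathrm{d}\alpha(X)=0$.

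The lattices of $W_i$ stable under the integers of $E_i$ form a chain, which is reversed by duality. We may thus choose $A_i$ among them in such a way that $\fp B\subset A\subset B$. As $p\neq2$, $A$ is isotropic. For $X\in\ft$ and $s\in T$, we put
\[
J_n^s(X)=\int_{Y_n\cap W^s}\psi(-\tfrac12\beta(Xw,w))\dd w,\qquad J_n=J_n^1.
\]

\begin{lem}\label{lemT}
(i) If $X,X'\in\ft$ and $X\sim X'$, then $J_n^s(X)=J_n^s(X')$.

(ii) Let $s\in\tilde T$ be such that, for each $i$, either $s_i=1$ or $s_i\notin1+\fp_i$. If $t\in T_1$ and $X\in\ft$ satisfy $t-1\sim X$, then
\[
\theta_n(st)=\gamma(s)J_n^s(X),\quad n\geq0.
\]
For each $t\in T_1$, the element $X=(t-t^{-1})/2$ satisfies this condition.
\end{lem}
\begin{dem}
(i) We have $X'=aX$ with $a=\bar a\in1+\fp$. Then $a=b^2$ with $b=\bar b\in1+\fp$, and we substitute $bw$ for $w$.

(ii) The group $T_1$ acts trivially on $B/A$, so its action on $\Hc^A$ commutes with $\rho(B)$. It is therefore given by a character $\kappa$. By (i) we may take
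\[
X=\frac{t-t^{-1}}2=(t-1)\,\frac{1+t^{-1}}2\sim t-1.
\]
Then $t=1+X+XQX$ with $Q=2t(1+t)^{-2}$, and Lemma \ref{lemtr} gives $\theta_n(t)=\kappa(t)J_n(X)$.

Suppose that $t-1$ is invertible and $n$ is large. Then $\theta_n(t)=\gamma(t)$, by the proof of Lemma \ref{lemdesc}. This number is a positive multiple of an eighth root of unity, and so is the Gauss integral $J_n(X)$ by \cite{We}. Hence $\kappa^8=1$ on a dense subset of $T_1$. As $p$ is odd, $\kappa=1$. This proves (ii) for $s=1$.

In general, we split $W=W^s\oplus W_s$ as in Lemma \ref{lemdesc}. The factor attached to $W^s$ is $J_n^s(X)$, by the case just treated. On $W_s$ the element $st-1$ is a unit, so it fixes only the zero coset. On the corresponding space, $t$ acts trivially. So the second factor depends neither on $t$ nor on $n$, and it equals $\gamma(s)$.
\end{dem}

\subsection{}\label{5.2}
In this paragraph, $T$ is a maximal irreducible torus. Thus $E$ is a field, with valuation $v$, and $S$ acts freely on $W\sm\{0\}$. We say that $S$ is tame if it splits over a tamely ramified extension of $k$. This is the case whenever $E$ is tamely ramified over $k$.

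In the tame case, the following lemma is the Moy--Prasad isomorphism for $S$. We recall the cohomological argument, for which see also \cite[Section 2]{Yu}.

\begin{lem}\label{lemMP}
Let $i\geq1$. If $S$ is tame, or if $i>v(p)/(p-1)$, then $\{s-1\mid s\in S_i\}$ and $\fs_i$ have the same image in $\fp^i/\fp^{i+1}$.
\end{lem}
\begin{dem}
The second case follows from \eqref{eqexp}. In the first one, let $\ell\subset\bar k$ be a finite tame Galois extension of $k$ which splits $S$, with group $\Gamma$ and ring of integers $\mathcal O_\ell$. We embed $E$ into $\bar k$, extend $v$ to $\bar k$, and put
\[
\fa=\{z\in\ell\mid v(z)\geq i\},\qquad\fa^+=\{z\in\ell\mid v(z)>i\}.
\]
The embeddings of $E$ preserve $v$ and generate $\mathbf X(S)$. Therefore
\[
S_i=\Hom(\mathbf X(S),1+\fa)^\Gamma,\qquad\fs_i=\Hom(\mathbf X(S),\fa)^\Gamma.
\]
The $\Gamma$-modules $\Hom(\mathbf X(S),1+\fa)$ and $\Hom(\mathbf X(S),\fa)$ both map onto $F=\Hom(\mathbf X(S),\fa/\fa^+)$. The two kernels are complete for filtrations whose quotients are $\mathcal O_\ell$-modules with a semilinear action of $\Gamma$. As $\ell$ is tame, $\mathcal O_\ell$ contains an element of trace $1$, so $H^1(\Gamma,\cdot)$ vanishes on such modules. By successive approximation it vanishes on the two kernels.

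Hence $S_i$ and $\fs_i$ both map onto $F^\Gamma$. If $s$ and $X$ have the same image, evaluation at the weight given by $E\subset\bar k$ shows that $v(s-1-X)>i$.
\end{dem}

\begin{theo}\label{thI}
Let $p\neq2$, let $S$ be an admissible subtorus of a maximal irreducible torus, and let $\chi$ be a genuine character of $\tilde S$.

(i) Suppose that $\chi$ is non-trivial on $S_j$ and trivial on $S_{j+1}$, with $j\geq1$. Suppose also that $S$ is tame or that $j>v(p)/(p-1)$. Then there is $g\in\fs^*$ such that $\chi(s)=e(g,X)$ whenever $s\in S_j$, $X\in\fs_j$ and $s-1-X\in\fp^{j+1}$. For every such $g$,
\[
m(\chi)=\vol(S\backslash\phi^{-1}(g)).
\]
In particular, $\chi$ occurs in $\pi$ if and only if $g\in\phi(W)$.

(ii) Suppose that $\chi$ is trivial on $S_1$ and that $S$ is tame. Then
\[
m(\chi)=\frac1{[S:S_1]}\Big(\vol\phi^{-1}(\fs_1^\perp)+\sum_{s\in S/S_1,\ s\neq1}\frac{\gamma(s)}{\chi(s)}\Big).
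\]
\end{theo}
\begin{dem}
(i) Lemma \ref{lemMP} identifies $S_i/S_{i+1}$ with $\fs_i/\fs_{i+1}$ for all $i\geq j$. This gives the existence of $g$, and shows that $e(g,\cdot)$ is non-trivial on $\fs_j$ and trivial on $\fs_{j+1}$. By \eqref{eqexp}, $\vol S_i=\vol\fs_i$ for $i$ large, hence for all $i\geq j$.

Let $m_n$ be the multiplicity of $\chi$ in $\Hc_{Y_n}$. By Lemma \ref{lemT}, $\theta_n$ is constant on each coset $sS_j$ whose image in $S$ is not $S_j$. Indeed, if the image of $s$ is not in $S_1$, its value there is $\gamma(s)$. If $s\in S_1\sm S_j$, then $st-1\sim s-1$ for all $t\in S_j$. As $\chi$ is non-trivial on $S_j$, these cosets do not contribute to $m_n$, and
\[
m_n\vol S=\int_{S_j}\theta_n(s)\overline{\chi(s)}\dd s.
\]

The set $S_j\sm\{1\}$ is the disjoint union of the non-trivial cosets of $S_{i+1}$ in $S_i$, for $i\geq j$. The set $\fs_j\sm\{0\}$ has a similar partition. Corresponding cosets have the same volume. If $s$ and $X$ lie in corresponding cosets, then $\chi(s)=e(g,X)$ and $s-1\sim X$, so that $\theta_n(s)=J_n(X)$. Hence
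\begin{equation}\label{eqlie}
\int_{S_j}\theta_n(s)\overline{\chi(s)}\dd s=\int_{\fs_j}J_n(X)\overline{e(g,X)}\dd X.
\end{equation}

By Lemma \ref{lemT} (i), $J_n$ is constant on each non-zero coset of $\fs_j$ in $\fs$. So the last integral does not change if we replace $\fs_j$ by $\fs_i$, for any $i\leq j$. This gives
\[
m_n\vol S=\frac{\vol(Y_n\cap\phi^{-1}(g+\fs_i^\perp))}{\vol\fs_i^\perp}.
\]
We let $n$ tend to $+\infty$, and then $i$ to $-\infty$. As $g\neq0$, Lemma \ref{lemDH} applies and gives the result.

(ii) Formula \eqref{eqlie} remains true with $j=1$ and $g=0$, and its right side tends to $\vol(S_1)\vol\phi^{-1}(\fs_1^\perp)$. On each other coset $sS_1$ in $S$, the function $\theta_n\overline\chi$ is equal to $\gamma(s)/\chi(s)$.
\end{dem}

\subsection{}\label{5.3}
We now let $r$ be arbitrary. We say that a character of $\tilde S$ is in general position if it is non-trivial on $S_1\cap Z_I$ for every $I$ such that $\fz_I\neq0$. When $\fz_I=0$, the weights of $S$ in $W_I$ generate a subgroup of $\mathbf X(S)$ of finite index, say $n_I$.

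\begin{theo}\label{thE}
Suppose that $v_i(p)<p-1$ for all $i$, and that $p$ divides none of the $n_I$. Let $\chi$ be a genuine character of $\tilde S$ in general position. Let $g\in\fs^*$ be such that $\chi(\exp X)=e(g,X)$ for $X\in\fs_1$. Then $g$ lies on no wall, and formula \eqref{eqKaw} holds.
\end{theo}
\begin{dem}
By \eqref{eqexp}, $\exp$ is an isomorphism from $\fs_1$ onto $S_1$. It maps $\fs_1\cap\fz_I$ onto $S_1\cap Z_I$. So $e(g,\cdot)$ is non-trivial on $\fs_1\cap\fz_I$ whenever $\fz_I\neq0$, and $g+\fs_1^\perp$ meets no wall.

We have $S=P\times S_1$, where $P$ is now the finite group of elements of order prime to $p$. As $S_1$ is torsion free, $\Sigma\subset P$. Lemma \ref{lemT} (ii) applies to the elements above $P$. It gives \eqref{eqdesc} with $\fs_1$ in place of $\fu_s$. The proof of Proposition \ref{prex} then gives \eqref{eqex} for this set $P$, with $\fu_s=\fs_1$. The terms with $s\notin\Sigma$ vanish, so that
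\begin{equation}\label{eqE}
m(\chi)=\frac1{\vol S}\sum_{s\in\Sigma}\frac{\gamma(s)}{\chi(s)}
\lim_{n\to\infty}\int_{\fs_1}J_n^s(X)\overline{e(g,X)}\dd X.
\end{equation}

Let $X\in\fs\sm\fs_1$ and $I=\{i\mid X_i\in\fp_i\}$. The set $I$ depends only on the coset $X+\fs_1$. The differentials of the weights of $S$ in $W_I$ take values of positive valuation at $X$. If we had $\fz_I=0$, the same would hold for all of $\mathbf X(S)$, because $n_I$ is prime to $p$, and $X$ would be in $\fs_1$. Hence $\fz_I\neq0$.

For $X'\in\fs_1\cap\fz_I$, we have $X+X'\sim X$, so $J_n^s(X+X')=J_n^s(X)$. As $e(g,\cdot)$ is non-trivial on $\fs_1\cap\fz_I$, the integral of $J_n^s\,\overline{e(g,\cdot)}$ over $X+\fs_1$ is zero.

In \eqref{eqE} we may thus replace $\fs_1$ by $\fs_j$, for any $j\leq1$. The limit over $n$ becomes $\vol(W^s\cap\phi^{-1}(g+\fs_j^\perp))/\vol\fs_j^\perp$. By Lemma \ref{lemDH}, it tends to $\vol S\cdot\vol M_g^s$ when $j\to-\infty$.
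\end{dem}

\subsection{}\label{5.4}
We end with an example, inside the square of a one-dimensional torus, in which the terms $s\neq1$ of \eqref{eqKaw} are needed.

Let $k=\Qp$, $p\neq2$, and let $\psi$ have kernel $\mathbb Z_p$. Let $k_2$ be the unramified quadratic extension of $k$, $\mathcal O_2$ its ring of integers, and $u\in\mathcal O_2^\times$ an element of trace zero. We take $W=k_2\oplus k_2$ and
\[
\beta((x,y),(x',y'))=\tfrac12\tr_{k_2/k}(ux\bar x'+puy\bar y'),\qquad
S=\{(t,t^2)\mid t\bar t=1\}.
\]
We may identify $\fs^*$ with $k$ in such a way that $\fs_1^\perp=p^{-1}\mathbb Z_p$ and
\[
\phi(x,y)=x\bar x+2p\,y\bar y.
\]
This quadratic form is anisotropic, so $S$ is admissible. The only wall is $\{0\}$, and $\Sigma=\{1,s\}$ with $s=(-1,1)$. The indices $n_I$ are $1$ and $2$, so Theorem \ref{thE} applies.

Let $g$ have valuation $-(2j+1)$, with $j\geq1$. The circle $2p\,y\bar y=g$ of $W^s$ consists of two $S$-orbits, with stabilizers of order $2$. Hence $\vol M_g^s=1$, and the same holds for any element of odd valuation. Now $g-x\bar x$ has odd valuation exactly when $x\in p^{-j}\mathcal O_2$, a set of volume $p^{2j}$. For the other $x$, it is not of the form $2p\,y\bar y$. By Lemma \ref{lemDH} and Fubini's theorem, $\vol M_g=p^{2j}$.

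The lattice $A_1=\mathcal O_2$ of $W_s$ is self-dual. So $\gamma(s)$ is the scalar by which a lifting of $s$ acts on the line of $A_1$-invariants, and $\gamma(s)^2=\chi(s)^2$. For every genuine character $\chi$ attached to $g$, we obtain
\[
m(\chi)=p^{2j}+\gamma(s)/\chi(s)=p^{2j}\pm1.
\]
Multiplying $\chi$ by a character of $S/S_1$ which is non-trivial at $s$ changes the sign and does not change $g$. Thus the multiplicity is not the volume of $M_g$, and is not even determined by $g$.

\end{document}
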